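# A short proof of the dimension formula for 3-manifold groups with virtually abelian stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** León Álvarez and Sánchez Saldaña computed the geometric dimension of closed orientable 3-manifold groups for the families of virtually abelian subgroups of rank at most $k$, for every $k\ge2$. We give a short proof of their full result from two explicit constructions. The first cones off a set of lines. The second is a model for crystallographic groups built from chains of rational subspaces. The lower bounds 3 and 5 come from fundamental classes in the orbit spaces. We use no earlier dimension computation, no acylindricity theorem and no Bredon cohomology.

## 1. Introduction

Let $\mathcal F_j$ be the class of groups containing $\mathbb Z^r$ with finite index for some $r\le j$. A *model* for $(G,\mathcal F_j)$ is a $G$-CW complex $E$ with stabilizers in $\mathcal F_j$ such that $E^H$ is contractible for every subgroup $H\in\mathcal F_j$. Models exist and are unique up to $G$-homotopy equivalence. The least dimension of a model is $\operatorname{gd}_{\mathcal F_j}G$.

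Fix $k\ge2$, and write $\mathcal F=\mathcal F_k$ and $d(G)=\operatorname{gd}_{\mathcal F}G$. All 3-manifolds are connected and orientable. The base orbifold of a Seifert manifold is denoted by $B$.

**Theorem** ([LS, Theorems 1.1 and 1.2, Table 1]).

**(a)** For compact $N$ of the following types, $d(\pi_1N)$ is as shown.

| $N$ | $d(\pi_1N)$ |
|---|---|
| Seifert, $B$ bad or spherical | $0$ |
| Seifert, $B$ Euclidean, $\partial N\neq\emptyset$ | $0$ |
| Seifert, $B$ hyperbolic, with or without boundary | $2$ |
| closed, modelled on Sol | $2$ |
| hyperbolic of finite volume, with or without boundary | $3$ |
| closed, modelled on Nil | $3$ |
| closed, modelled on $\mathbb E^3$ | $5$ if $k=2$; $0$ if $k\ge3$ |

**(b)** Let $M$ be closed and prime, with minimal JSJ pieces $N_1,\dots,N_r$. If $M$ is modelled on Sol, then $d(\pi_1M)=2$. Otherwise $d(\pi_1M)=\max_i d(\pi_1N_i)$.

**(c)** Let $M$ be closed, with prime decomposition $P_1\#\cdots\#P_r$. Then
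$$
d(\pi_1M)=\begin{cases}
0&\text{if }M=\mathbb{RP}^3\#\mathbb{RP}^3,\\
2&\text{if } r\ge2,\text{ all }\pi_1P_i\in\mathcal F,\text{ and }\pi_1M\text{ is not virtually cyclic},\\
\max_i d(\pi_1P_i)&\text{otherwise.}
\end{cases}
$$

**(d)** A closed prime manifold has fundamental group in $\mathcal F$ if and only if it is modelled on $S^3$ or $S^2\times\mathbb R$, or $k\ge3$ and it is modelled on $\mathbb E^3$.

### Previous work

The only earlier proof I know is that of [LS]. It uses the push-outs of Lafont–Ortiz and Lück–Weiermann, a push-out for unions of families, relative hyperbolicity, and a Mayer–Vietoris sequence in Bredon cohomology. It also imports:

- the acylindricity of non-geometric JSJ splittings, and the $\mathcal F_1$-dimensions of closed hyperbolic and Nil groups [JLS];
- the $\mathcal F_1$-dimension of crystallographic groups [CFH];
- Lopes Onorio's theorem that $\operatorname{gd}_{\mathcal F_2}\mathbb Z^3=5$ [On], and the matching upper bound for virtually $\mathbb Z^3$ groups [Pr].

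More generally, a virtually $\mathbb Z^n$ group has $\mathcal F_j$-dimension $n+j$ for $j<n$. The upper bound is in [CMNP] for abelian groups and in [Pr] in general. León Álvarez [Le] later proved the lower bound by a double induction with push-outs and Mayer–Vietoris sequences.

### What is new

The theorem is that of [LS], and the contribution here is its proof. It uses none of the results just listed and cites no lemma of [LS]. There are three simplifications.

1. **One coning lemma** (Lemma 3) treats hyperbolic manifolds, Seifert manifolds with hyperbolic base, Sol manifolds, and both decompositions. For Sol, the model is the join of a line with a discrete set.
2. **Acylindricity is unnecessary.** Stabilizers of lines in the JSJ tree need only lie in $\mathcal F_2$, and a short covering argument shows this.
3. **One explicit model** (Proposition 5) gives both bounds for flat and Nil manifolds. The lower bounds come from a copy of $S^5$ and a copy of $S^3$. The model gives the formula $n+j$ for all crystallographic groups without induction.

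Coning off axes is an established idea, used in [JL] for hyperbolic groups and in [JLS, LS] for trees. The relative fundamental class of a cusped manifold also appears in [LS]. Proposition 5 extends the construction of [CFH] from $j=1$ to all $j$. It uses the description of an odd-dimensional sphere as a quotient of a torus times a simplex, familiar from toric topology [DJ].

## 2. Standard material

### 3-manifolds

We use geometrization and the following classical facts; see [Sc, §§2–5] and [AFW, Chapter 1].

**(M1)** The fundamental group of a nontrivial connected sum of primes $P_i$ is the free product of the nontrivial groups $\pi_1P_i$. Only $\mathbb{RP}^3$ has group $\mathbb Z/2$.

A closed prime $M$ has a minimal system of incompressible tori cutting it into Seifert and finite-volume hyperbolic pieces. If the system is nonempty, then $M$ is aspherical and not Seifert, and $\pi_1M$ acts without inversions on the tree dual to the lifted tori. Edge stabilizers are $\mathbb Z^2$. Vertex stabilizers are the conjugates of the groups of the pieces.

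**(M2)** A compact Seifert manifold $N$ has an exact sequence
$$1\to C\to\pi_1N\xrightarrow{\,p\,}Q=\pi_1^{\rm orb}B\to1,\qquad C\text{ cyclic}.$$

- If $B$ is bad or spherical, $Q$ is finite. Then $N$ is a solid torus, or is closed and modelled on $S^3$ or $S^2\times\mathbb R$.
- If $B$ is Euclidean and $\partial N\ne\emptyset$, then $N$ is an $I$-bundle over the torus or the Klein bottle.
- If $B$ is Euclidean and closed, $Q$ is a plane crystallographic group, and $N$ is modelled on $\mathbb E^3$ or Nil.
- If $B$ is hyperbolic, $Q$ is a non-elementary discrete group of isometries of $\mathbb H^2$. Giving $B$ geodesic boundary, we may assume that $Q$ has no parabolics.

Every closed manifold modelled on $S^3$, $S^2\times\mathbb R$, $\mathbb E^3$ or Nil arises as listed.

**(M3)** A closed aspherical 3-manifold with virtually solvable group is modelled on $\mathbb E^3$, Nil or Sol. Its group is virtually abelian only in the first case. (See [AFW, §§1.8 and 1.11].)

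**(M4)** Sol is $\mathbb R^3$ with metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. Every isometry sends $(x,y,z)$ to
$$(\pm e^{-c}x+a,\ \pm e^{c}y+b,\ z+c)\quad\text{or}\quad(\pm e^{-c}y+a,\ \pm e^{c}x+b,\ -z+c).$$
The group of a closed Sol manifold acts on the $z$-coordinate through a discrete group [Sc, Theorem 4.17].

**(M5)** Let $N$ be compact with finite-volume hyperbolic interior. Its universal cover $\widetilde N$ has interior $\mathbb H^3$, and the boundary components of $\widetilde N$ are planes with stabilizers $\mathbb Z^2$. Every nontrivial element of $\pi_1N$ is loxodromic or parabolic. A loxodromic preserves exactly one geodesic, which it translates, and no boundary plane. A parabolic preserves exactly one boundary plane and no geodesic.

### Groups and trees

**(G1)** If $C\trianglelefteq H$ is cyclic and $H/C$ is virtually cyclic, then $H\in\mathcal F_2$. Indeed, some finite-index subgroup centralizes $C$ and has cyclic image in $H/C$. That subgroup is abelian on two generators.

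**(G2)** Consider an action on a tree without inversions. An element with no fixed point preserves exactly one line, and translates it. A finitely generated group in which every element has a fixed point has a global fixed point [Se, I.6.4–6.5].

### Equivariant complexes

A *$G$-complex* will mean a $G$-space built in finitely many stages by attaching families of cells $G/H\times D^n$ along arbitrary $G$-maps. By equivariant cellular approximation and the gluing lemma, it is $G$-homotopy equivalent to a $G$-CW complex with the same cells [Lü1, §§1–2]. We may therefore use $G$-complexes as models, and need not make attaching maps cellular. Products carry the compactly generated topology.

The next lemma is standard. Part (iii) goes back to [Lü2, LW]. We include the proofs.

**Lemma 1.**

(i) If $H\le G$, then $d(H)\le d(G)$. If $G\in\mathcal F$, then $d(G)=0$. If $G\notin\mathcal F$ is finitely generated, then $d(G)\ge2$.

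(ii) If $E$ is a model for $(G,\mathcal F_j)$ and $H_n(E/K;\mathbb Z)\ne0$ for some $K\le G$, then $\operatorname{gd}_{\mathcal F_j}G\ge n$.

(iii) If $X$ is a $G$-complex with $X^H$ contractible for all $H\in\mathcal F$, then $d(G)\le\sup_\sigma\,(d(G_\sigma)+\dim\sigma)$, where $\sigma$ runs over the cells of $X$.

*Proof.* (i) Models restrict to subgroups, and a point is a model if $G\in\mathcal F$. A model of dimension at most 1 is a tree on which every element has a fixed point. If $G$ is finitely generated, (G2) then gives $G\in\mathcal F$.

(ii) The homotopy type of $E/K$ does not depend on the model.

(iii) We may assume that the supremum is finite and that $X$ is a $G$-CW complex. If $E$ is any model, so is $X\times E$. This product is built over the skeleta of $X$ by attaching the spaces $G\times_{G_\sigma}(D^n\times E)$ along $G\times_{G_\sigma}(S^{n-1}\times E)$, where $n=\dim\sigma$. As a $G_\sigma$-space, $E$ is homotopy equivalent to a model $E_\sigma$ of dimension $d(G_\sigma)$. Skeleton by skeleton, replace $E$ by $E_\sigma$ and compose the attaching maps with the equivalences. By the gluing lemma, this preserves the $G$-homotopy type. ∎

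When applying (ii), we use that attaching cells of dimension at most $n$ induces an injection on $H_n$.

## 3. Coning off lines

**Lemma 2.** Let a virtually abelian group $H$ act on a set $S$. Suppose that $g\in H$, and that $s$ is the unique fixed point of $g^m$ for every $m\ge1$. Then $S^H=\{s\}$.

*Proof.* Take an abelian normal subgroup $A$ of finite index, and $m\geq1$ with $g^m\in A$. Then $A$ preserves the fixed set of $g^m$, so $S^A=\{s\}$. By normality, $H$ preserves $S^A$. ∎

A *system of lines* in a $G$-complex $X$ is a $G$-set $S$ together with copies $L_s\subseteq X$ of the metric line $\mathbb R$, for $s\in S$. We require that each $g$ maps $L_s$ isometrically onto $L_{gs}$, and that $G_s$ acts on $L_s$ through a discrete group. The lines need not be distinct. Call $g$ *axial* if it fixes some $s\in S$ and translates $L_s$ nontrivially.

Form $\widehat X$ by attaching to $X$ a cone on $L_s$, with apex $s$, for every $s\in S$. The new cells have dimension at most 2, and their stabilizers are subgroups of the groups $G_s$.

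**Lemma 3.** Suppose that

**(A)** each axial element fixes no point of $X$ and exactly one element of $S$;

**(B)** $X^H$ is contractible whenever $H\in\mathcal F$ contains no axial element.

Then $\widehat X^H$ is contractible for every $H\in\mathcal F$. In particular, if all stabilizers of $X$ and $S$ lie in $\mathcal F$, then $\widehat X$ is a model of dimension at most $\max\{2,\dim X\}$.

*Proof.* Positive powers of an axial element are axial. So if $H$ contains an axial element, (A) and Lemma 2 show that $\widehat X^H$ is a single apex.

Otherwise, for each $s\in S^H$, the group $H$ acts on $L_s$ without nontrivial translations. Thus $L_s^H$ is a point or the whole line. The space $\widehat X^H$ is obtained from $X^H$ by attaching cones on these sets. Each such cone deformation retracts to its base, so $\widehat X^H\simeq X^H$. Now apply (B). ∎

**Corollary 4.** Let a finitely generated group $G\notin\mathcal F$ act without inversions on a tree $\mathcal T$. If the setwise stabilizers of all edges and all lines lie in $\mathcal F$, then
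$$d(G)=\max\{2,\ \sup_v d(G_v)\},$$
where $v$ runs over the vertices of $\mathcal T$.

*Proof.* Lemma 1(i) gives the lower bound. Let $S$ be the set of all lines of $\mathcal T$. Conditions (A) and (B) follow from (G2), since groups in $\mathcal F$ are finitely generated and nonempty fixed sets are subtrees. Every cell of $\widehat{\mathcal T}$ other than a vertex of $\mathcal T$ has stabilizer in $\mathcal F$ and dimension at most 2. Lemma 3 and Lemma 1(iii) give the upper bound. ∎

## 4. A model for crystallographic groups

**Proposition 5.** Let $Q$ be a crystallographic group acting on $V=\mathbb R^n$, with translation lattice $\Lambda$, and let $0\le j<n$. There is a model $E$ for $(Q,\mathcal F_j)$ of dimension $n+j$ with $H_{n+j}(E/\Lambda;\mathbb Z)\ne0$. Hence $\operatorname{gd}_{\mathcal F_j}Q=n+j$.

*Proof.* By Bieberbach's theorem, $\Lambda$ has rank $n$ and finite index in $Q$. Choose linear coordinates with $\Lambda=\mathbb Z^n$.

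Let $\Sigma$ be the simplicial complex of chains $W_0\subsetneq\dots\subsetneq W_m$ of rational linear subspaces of $V$ of dimension at most $j$. The zero subspace is allowed, so $\dim\Sigma=j$. The group $Q$ acts on $\Sigma$ through its linear parts. An element preserving a simplex fixes it pointwise, because the members of a chain have different dimensions.

For $t$ in the open simplex of such a chain, put $W(t)=W_0$. Define
$$E=(V\times\Sigma)/\!\sim,\qquad (x,t)\sim(x',t)\iff x-x'\in W(t),$$
with the diagonal $Q$-action.

*Cells.* The space $E$ is built over the skeleta of $\Sigma$. For a simplex $\sigma$ with smallest member $W_0$, one attaches $(V/W_0)\times\sigma$ along $(V/W_0)\times\partial\sigma$. The attaching map is well defined because $W(t)\supseteq W_0$ for all $t\in\sigma$. Since $W_0$ is rational, $\Lambda$ acts on $V/W_0$ as a lattice. So $Q_\sigma$ acts on $V/W_0$ through a discrete group of isometries, and $V/W_0$ has an equivariant cell structure. Thus $E$ is a $Q$-complex of dimension $n+j$.

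*Fixed sets.* Let $H\le Q$, and let $U$ be the span of $H\cap\Lambda$. Then $H$ is virtually $\mathbb Z^{\dim U}$, and its linear parts preserve $U$. It fixes $[x,t]$ exactly when it fixes $t$ and preserves the affine subspace $x+W(t)$. This forces $U\subseteq W(t)$. Hence all stabilizers lie in $\mathcal F_j$.

Conversely, suppose $\dim U\le j$, and put
$$D=\{t\in\Sigma^H:U\subseteq W(t)\}.$$
This is the subcomplex of chains of $H$-invariant subspaces containing $U$, so it is a cone with apex $U$. The group $H$ acts affinely on $V/U$ through the finite group $H/(H\cap\Lambda)$, so it preserves some coset $a+U$. It therefore preserves $a+W(t)$ for every $t\in D$. The homotopy
$$[x,t]\longmapsto[(1-u)x+ua,\ t],\qquad 0\le u\le1,$$
deformation retracts $E^H$ onto $\{[a,t]:t\in D\}\cong D$. So $E^H$ is contractible, and $E$ is a model.

*Homology.* Let $\Delta\subseteq\Sigma$ be the subcomplex of chains of spans of proper subsets of $\{e_1,\dots,e_{j+1}\}$. Identify it with the barycentric subdivision of the simplex
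$$\{(t_1,\dots,t_{j+1}):t_\ell\ge0,\ \textstyle\sum t_\ell=1\}$$
by sending $\operatorname{span}\{e_\ell:\ell\in I\}$ to the barycentre of the face $\{t_\ell=0\text{ for all }\ell\in I\}$. Under this identification, $W(t)=\operatorname{span}\{e_\ell:t_\ell=0\}$.

Let $Y\subseteq E$ be the part lying over $\Delta$. Consider the surjection $V\times\Delta\to S^{2j+1}\times(S^1)^{n-j-1}$ given by
$$(x,t)\longmapsto\Big(\big(\sqrt{t_\ell}\,e^{2\pi i x_\ell}\big)_{\ell\le j+1},\ \big(e^{2\pi i x_\ell}\big)_{\ell>j+1}\Big).$$
Two points have the same image exactly when $t=t'$ and $x-x'\in\Lambda+W(t)$. Since $Y/\Lambda$ is compact, we obtain a homeomorphism
$$Y/\Lambda\cong S^{2j+1}\times(S^1)^{n-j-1}.$$
This is a closed orientable manifold of dimension $n+j$. The space $E/\Lambda$ is obtained from it by attaching cells of dimension at most $n+j$, so its fundamental class survives. Lemma 1(ii) gives the last assertion. ∎

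## 5. Proof of the theorem

### Part (a)

Put $G=\pi_1N$. In the first two rows of the table, $G\in\mathcal F_2$ by (M2), so $d(G)=0$.

**Seifert with hyperbolic base.** Let $G$ act on $X=\mathbb H^2$ through $Q$, and let $S$ be the set of all geodesics. As there are no parabolics, an element is axial exactly when its image in $Q$ has infinite order. Such an element fixes no point and preserves only its axis, which is (A). If $H\in\mathcal F$ has no axial element, then $p(H)$ is a torsion group in $\mathcal F$, hence finite. Its fixed set is nonempty and convex, which is (B).

Stabilizers in $Q$ of points and geodesics are virtually cyclic, so the stabilizers in $G$ lie in $\mathcal F_2$ by (G1). Lemma 3 gives $d(G)\le2$. Since $Q$ is non-elementary, $G\notin\mathcal F$, and so $d(G)=2$.

**Sol.** By (M4), $G$ acts on the line $X=\mathbb R$ of $z$-coordinates and on the set $S$ of vertical lines $\{(x,y)\}\times\mathbb R$. Put $L_s=X$ for all $s$, so that $\widehat X$ is the join $\mathbb R*S$.

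An element translating $X$ by $c\ne0$ acts on $S$ by
$$(x,y)\mapsto(\pm e^{-c}x+a,\ \pm e^cy+b),$$
which has exactly one fixed point. So these elements are precisely the axial ones, and (A) holds. A subgroup with no axial element fixes a point of $X$ or all of $X$, which is (B).

Stabilizers of $X$ act properly and isometrically on horizontal Euclidean planes, and stabilizers of $S$ do so on vertical lines. Both kinds therefore lie in $\mathcal F_2$. Lemma 3 gives $d(G)\le2$. Equality follows from (M3) and Lemma 1(i).

**Hyperbolic.** Let $X$ be $\widetilde N$ with a cone attached to each boundary plane. This is a contractible 3-dimensional $G$-complex whose stabilizers are trivial or $\mathbb Z^2$. Let $S$ be the set of geodesics of $\mathbb H^3\subseteq X$. Their stabilizers are virtually cyclic.

By (M5), the axial elements are the loxodromics, and (A) holds. A nontrivial $H\in\mathcal F$ without loxodromics contains a parabolic. By Lemma 2 it preserves exactly one boundary plane, so $X^H$ is a point. This proves (B). Hence $\widehat X$ is a 3-dimensional model.

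The quotient $X/G$ is $N$ with a cone on each boundary torus, so
$$H_3(X/G)\cong H_3(N,\partial N)\cong\mathbb Z.$$
This group injects into $H_3(\widehat X/G)$. Lemma 1(ii) gives $d(G)=3$.

**Flat.** Here $G$ is a 3-dimensional crystallographic group. If $k\ge3$, then $G\in\mathcal F$. If $k=2$, Proposition 5 with $(n,j)=(3,2)$ gives $d(G)=5$.

**Nil.** Use the sequence in (M2), where $Q$ is a plane crystallographic group. We claim that, for $H\le G$,
$$H\in\mathcal F\iff p(H)\in\mathcal F_1.$$
The implication from right to left is (G1). Suppose that $H\in\mathcal F$ and $p(H)\notin\mathcal F_1$. Then $p(H)$ has finite index in $Q$. Choose an abelian finite-index subgroup $H_0\le H$ that centralizes $C$. Then $H_0C$ is abelian and has finite index in $G$, contrary to (M3).

By the claim, the model $E$ of Proposition 5 for $Q$, with $(n,j)=(2,1)$, is a 3-dimensional model for $(G,\mathcal F)$. Moreover $H_3(E/p^{-1}\Lambda)=H_3(E/\Lambda)\ne0$. So $d(G)=3$.

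### Part (b)

The Sol case is in (a), and there is nothing to prove if there are no JSJ tori. So suppose that $M$ has a JSJ torus and is not modelled on Sol. Then $M$ is aspherical and not Seifert. By (M2) and (M3), $G=\pi_1M$ is not virtually solvable. Let $\mathcal T$ be the JSJ tree.

*The stabilizer $G_L$ of every line $L\subseteq\mathcal T$ lies in $\mathcal F_2$.* The pointwise stabilizer $A$ of $L$ is a subgroup of $\mathbb Z^2$, and $G_L/A$ embeds in the infinite dihedral group $D_\infty$. If $G_L/A$ is finite, the assertion is clear. If $A$ is cyclic, it follows from (G1).

In the remaining case, $G_L$ contains a subgroup $J\cong\mathbb Z^2\rtimes\mathbb Z$. The cover of $M$ with group $J$ is aspherical, so it is homotopy equivalent to a torus bundle over the circle. It therefore has nonzero $H_3(-;\mathbb Z/2)$, and so is compact. Thus the solvable group $J$ has finite index in $G$, a contradiction.

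Corollary 4 now gives
$$d(G)=\max\{2,\ d(\pi_1N_1),\dots,d(\pi_1N_r)\}.\tag{1}$$

It remains to find a piece with $d(\pi_1N_i)\ge2$. Suppose there is none. The pieces have nonempty incompressible boundary, so by (a) and (M2) each is an $I$-bundle over the torus or Klein bottle. Each has universal cover $\mathbb R^2\times I$, so every vertex of $\mathcal T$ has valence two. Then $\mathcal T$ is itself a line, and $G\in\mathcal F_2$ by the assertion above. This is a contradiction.

### Part (c)

The case $r=1$ is trivial. If $r\ge2$, then $G=\pi_1M$ is a free product of $r$ nontrivial groups. Such a group contains a nonabelian free group unless it is $\mathbb Z/2*\mathbb Z/2$. By (M1), this exception is exactly $M=\mathbb{RP}^3\#\mathbb{RP}^3$, where $G$ is virtually cyclic and $d(G)=0$.

Otherwise $G\notin\mathcal F$. The Bass–Serre tree of the free product has trivial edge stabilizers, so its line stabilizers embed in $D_\infty$. Corollary 4 gives
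$$d(G)=\max\{2,\ d(\pi_1P_1),\dots,d(\pi_1P_r)\}.$$
By Lemma 1(i), $d(\pi_1P_i)$ is 0 if $\pi_1P_i\in\mathcal F$ and is at least 2 otherwise. This yields the stated formula.

### Part (d)

Let $P$ be closed and prime. By Lemma 1(i), $\pi_1P\in\mathcal F$ if and only if $d(\pi_1P)=0$. By (a) and (1), this happens exactly when $P$ is Seifert with bad or spherical base, or when $k\ge3$ and $P$ is flat. By (M2), the first alternative means that $P$ is modelled on $S^3$ or $S^2\times\mathbb R$. ∎
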